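\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hred}{H^{red}(c)}
\newcommand{\NB}{\mathfrak B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}

\title{Triangular braidings and character Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ufer proved that right triangular braidings are those induced by certain Yetter--Drinfeld modules over pointed Hopf algebras with abelian coradical. He asked for which of them the reduced FRT Hopf algebra is generated by grouplike and skew-primitive elements. We show, over any field, that these are exactly the braidings that come from character Hopf algebras. In characteristic zero we describe them by a linear system whose size is bounded in terms of the dimension. Away from finitely many roots of unity the description reduces to explicit quadratic equations. In general no description by equations exists.
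\end{abstract}

\section{Introduction}

Kharchenko's PBW theorem \cite{Kh} applies to \emph{character Hopf algebras}. These are generated by an abelian group $G$ of grouplike elements and by skew-primitive elements that are eigenvectors for conjugation by $G$. Ufer \cite{U1} carried the theorem over to triangular braidings, and in \cite{U2} he explained where such braidings come from. A finite-dimensional braided vector space $(M,c)$ is right triangular if and only if it is a Yetter--Drinfeld module over a pointed Hopf algebra whose group of grouplike elements is abelian and acts diagonally on $M$. One can always use the reduced FRT Hopf algebra $\Hred$. However, these Hopf algebras form a larger class than Kharchenko's. The last remark of \cite{U2} asks for a combinatorial description of the triangular braidings for which $\Hred$ is generated by grouplike and skew-primitive elements.

We answer this question by sharpening Ufer's theorem (Theorem \ref{thm_main}). Over any field, $\Hred$ is generated in this way as soon as $c$ comes from \emph{some} character Hopf algebra whose group acts diagonally on $M$. This is not formal, since a Hopf subalgebra of a character Hopf algebra need not be one. The corresponding condition on $c$ is that its coefficients are polynomials in its diagonal part and its \emph{skew-symmetries}, which are the solutions of certain linear equations on $M\otimes M$. In characteristic zero we bound the degree of these polynomials. The result is a finite criterion in the structure constants of $c$, valid for every right triangular braiding.

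If finitely many roots of unity, depending on $\dim M$, are excluded, the criterion becomes one family of quadratic equations on $M\otimes M$ (Theorem \ref{thm_quadratic}). One would like to have such equations for all triangular braidings. We show that this is impossible: even for fixed diagonal coefficients, the class in question need not be Zariski closed (Example \ref{ex_notclosed}).

The reduced FRT construction goes back to Radford \cite{Ra}, who determined when the reduced FRT bialgebra is pointed. Over an algebraically closed field of characteristic zero, Angiono \cite{An} proved that finite-dimensional pointed Hopf algebras with abelian coradical are generated by grouplike and skew-primitive elements. This settles Ufer's question when $\Hred$ is finite-dimensional. Masuoka \cite{Ma2} described minimal quasitriangular pointed Hopf algebras under the assumption that they are generated by skew-primitive elements. In infinite dimension, the failure of generation has been studied through pre- and post-Nichols algebras of finite Gelfand--Kirillov dimension \cite{ASa,AC,AHV}. That work concerns graded Hopf algebras rather than conditions on $c$, and it leaves some diagrams with labels $\pm1$ open. We use the general theory of root systems of Nichols algebras, but no classification.

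Section \ref{sect_sym} introduces skew-symmetries and collects the identities we need. In Section \ref{sect_descent} we pass from an arbitrary character Hopf algebra to $\Hred$. Section \ref{sect_bound} proves the degree bound, and Section \ref{sect_main} the main theorem. The quadratic equations are derived in Section \ref{sect_quadratic}, and Section \ref{sect_examples} gives examples.

The ground field is $k$. We write $H_0\subset H_1\subset\ldots$ for the coradical filtration, $H^+$ for the augmentation ideal and $\NB(V)$ for the Nichols algebra of $V$. Standard facts on pointed Hopf algebras and bosonization can be found in \cite{Mo,HS}.

\section{Skew-symmetries and the reduced FRT construction}
\label{sect_sym}

Let $(M,c)$ be a braided vector space which is right triangular with respect to a basis $m_1,\ldots,m_n$. This means that
\[ c(m_i\otimes v)=\sum_{j\geq i}T_{ij}v\otimes m_j,\qquad T_{ii}m_j=\beta_{ij}m_j \]
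with $T_{ij}\in\End M$ and $\beta_{ij}\in k^\times$. We put $T_{ij}=0$ for $i>j$.

\begin{defn}
A \emph{skew-symmetry} of $c$ is a pair $(K,X)$ of endomorphisms of $M$ such that $K\otimes K$ and $X\otimes1+K\otimes X$ commute with $c$, and $K$ is one of the matrices
\[ \diag(\beta_{ia}/\beta_{ja})_{1\leq a\leq n},\qquad \diag(\beta_{ai}/\beta_{aj})_{1\leq a\leq n}\qquad(1\leq i,j\leq n). \]
Define operators on $T(M)=\bigoplus_{r\geq0}M^{\otimes r}$ whose restrictions to $M^{\otimes r}$ are
\[ \hat K=K^{\otimes r},\qquad \hat X=\sum_{s=1}^rK^{\otimes(s-1)}\otimes X\otimes1^{\otimes(r-s)},\qquad \hat T_{ij}=\sum T_{ii_1}\otimes T_{i_1i_2}\otimes\cdots\otimes T_{i_{r-1}j}, \]
with $\hat T_{ij}=\delta_{ij}$ for $r=0$. Let $\cS(c)$ be the span of the $\hat T_{ii}$ and of all $\hat K$ and $\hat X$.
\end{defn}

The space $\cS(c)$ is finite-dimensional, contains the identity, and is found by solving linear equations on $M\otimes M$.

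\begin{defn}
A \emph{realization} of $c$ is a pointed Hopf algebra $H$ with abelian group $G=G(H)$, together with a Yetter--Drinfeld module structure on $M$ which induces $c$ and for which $G$ acts diagonally. It is \emph{reduced} if $H$ acts faithfully on $T(M)$.
\end{defn}

Given a realization, $M$ has a basis, again denoted by $(m_i)$, such that
\[ \delta(m_i)=\sum_{j\geq i}t_{ij}\otimes m_j,\qquad gm_i=\lambda_i(g)m_i\quad(g\in G); \]
see \cite[Section 5]{U2}. Put $g_i=t_{ii}\in G$ and $x_{ij}=t_{ij}g_j^{-1}$, and let $C$ be the span of the $t_{ij}$. An element $a\in H$ has \emph{weight} $\chi\in\hat G$ if $gag^{-1}=\chi(g)a$ for all $g\in G$. For instance, $t_{ij}$ has weight $\lambda_i/\lambda_j$.

\begin{lem}
\label{lem_reduced}
Every realization has a reduced quotient. A realization $H$ is reduced if and only if no nonzero skew-primitive element annihilates $M$. In that case every skew-primitive element is a sum of skew-primitive weight vectors, and the $t_{ij}$ and $g_i^{-1}$ generate a Hopf subalgebra isomorphic to $\Hred$.
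\end{lem}
\begin{proof}
The annihilator of $T(M)$ is a biideal, and it is the largest coideal annihilating $M$. The quotient by it is a pointed bialgebra whose grouplike elements form a group, hence a Hopf algebra. A nonzero coideal of a pointed coalgebra contains a nonzero skew-primitive element, which gives the second claim. Thus, if $H$ is reduced, each space of $(g,h)$-primitive elements embeds into the diagonalizable $G$-module $\End M$. The last claim is the universal property of $\Hred$ \cite[Section 3]{U2}.
\end{proof}

By Ufer's theorem $\Hred$ is a realization, and its group is generated by the $g_i$. We may therefore identify $\Hred$ with the subalgebra of $\End T(M)$ generated by the $t_{ij}=\hat T_{ij}$ and the $\hat T_{ii}^{-1}$.

For any realization let $\Gamma=G\times\hat G$. For $\alpha=(g,\chi)$ and $\alpha'=(g',\chi')$ in $\Gamma$ put
\[ q(\alpha)=\chi(g),\qquad b(\alpha,\alpha')=\chi(g')\chi'(g). \]
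Let $\Lambda\subset\Gamma$ be generated by the elements $d_i=(g_i,\lambda_i)$, and let $\Lambda^\perp$ be its orthogonal with respect to $b$. An element $x$ is \emph{skew-primitive of degree} $(g,\chi)$ if $\Delta(x)=x\otimes1+g\otimes x$ and $x$ has weight $\chi$. It is \emph{nontrivial} if $x\notin kG$. We call $x$, and its degree, \emph{transparent} if this degree lies in $\Lambda^\perp$. Thus $(g,\chi)$ is transparent if and only if
\begin{equation}
\label{eq_transparent}
gm_i=\chi(g_i)^{-1}m_i\quad\text{for all } i.
\end{equation}
In a reduced realization a transparent degree is therefore determined by its weight. We write $[x,a]=xa-gag^{-1}x$. If $x,x'$ are skew-primitive of degrees $\alpha,\alpha'$ and $b(\alpha,\alpha')=1$, then $[x,x']$ is skew-primitive of degree $\alpha\alpha'$.

\begin{lem}
\label{lem_YD}
Let $x\neq0$ be skew-primitive of degree $\alpha=(g,\chi)$, and write $xm_i=\sum_aX_{ia}m_a$. Then for all $i,j$
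\begin{equation}
\label{eq_YD}
xt_{ij}-\lambda_i(g)t_{ij}x=\sum_aX_{ia}t_{aj}-\sum_agt_{ia}X_{aj}.
\end{equation}
If $x$ is not transparent, then $xM\neq0$ and $x\in GCG$. If $xM=0$, then $[x,x_{ij}]=0$ for all $i,j$.
\end{lem}
\begin{proof}
Equation \eqref{eq_YD} is the Yetter--Drinfeld condition for $x$ and $m_i$. For $j=i$ its left side is $(1-b(\alpha,d_i))xg_i$, which proves the second claim. If $xM=0$, then $x$ is transparent, and \eqref{eq_YD} gives $xx_{ij}=\lambda_i(g)\chi(g_j)x_{ij}x=\lambda_i(g)\lambda_j(g)^{-1}x_{ij}x$.
\end{proof}

\begin{lem}
\label{lem_gr}
Let $H$ be a realization.
\begin{enumerate}
\item Let $(F_s)$ be an increasing Hopf algebra filtration of $H$ with $F_0=kG$, indexed by a discrete submonoid of $\R_{\geq0}$. Filter $M$ by $M_s=\delta^{-1}(F_s\otimes M)$. Then $\gr M$ is a graded Yetter--Drinfeld module over $\gr H=R\#kG$. It is $\Gamma$-graded, with degrees $d_1,\ldots,d_n$.
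\item Let $A\subset H$ be generated by $G$ and the entries of upper triangular multiplicative matrices $(u_{ij})$, where $u_{ij}$ has weight $\chi_{ij}$. Then the degrees of the nontrivial skew-primitive elements of $A$ lie in the group generated by the $(u_{ii}u_{jj}^{-1},\chi_{ij})$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Coassociativity gives $\delta(M_s)\subset\sum_{u+v\leq s}F_u\otimes M_v$. The formula $\delta(hm)=h_{(1)}m_{(-1)}S(h_{(3)})\otimes h_{(2)}m_{(0)}$ gives $F_uM_s\subset M_{u+s}$. The last claim follows from the Jordan--H\"older theorem for $G$-stable subcomodules.

(2) Filter $A$ by giving $u_{ij}$ degree $j-i$ and $G$ degree $0$. Then $\gr A=R\#kG$, where $R$ is generated by elements of the stated $\Gamma$-degrees. The symbol of a nontrivial skew-primitive element lies in $R$ and has the same $\Gamma$-degree.
\end{proof}

\begin{lem}
\label{lem_sym}
Let $x$ be a nontrivial skew-primitive element of $\Hred$ of degree $\alpha=(g,\chi)$. Then $\alpha\in\Lambda$, and $(g,x)$ acts on $M$ as a skew-symmetry. If $x$ is not transparent, then $\alpha=d_i/d_j$ for some $i,j$.
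\end{lem}
\begin{proof}
We have $\alpha\in\Lambda$ by Lemma \ref{lem_gr}(2), and $c$ commutes with $\Delta(g)$ and $\Delta(x)$. Suppose $x$ is not transparent. By Lemma \ref{lem_YD}, its symbol for the coradical filtration acts nontrivially on $\gr M$. So $\alpha=d_i/d_j$ and $gm_a=(\beta_{ia}/\beta_{ja})m_a$. If $x$ is transparent, then $xM\neq0$ gives $\chi=\lambda_j/\lambda_i$ for some $i,j$, and $gm_a=(\beta_{ai}/\beta_{aj})m_a$ by \eqref{eq_transparent}.
\end{proof}

\section{Descent to the reduced FRT construction}
\label{sect_descent}

We use the following theorem of Masuoka \cite{Ma}. For a pointed Hopf algebra $H$, the map $A\mapsto HA^+$ is a bijection from the right coideal subalgebras $A$ such that $A\cap G(H)$ is a group onto the left ideals that are coideals. Its inverse takes left coinvariants.

\begin{lem}
\label{lem_modular}
Let $L\subset A$ and $B$ be Hopf subalgebras of a pointed Hopf algebra $H$, with $H=BL$. Then $A$ is generated by $L$ and $A\cap B$.
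\end{lem}
\begin{proof}
The coinvariants of $B\to H/HA^+$ are $A\cap B$, so the kernel of this map is $B(A\cap B)^+$. Since $H=B+HL^+$, we obtain $HA^+=B(A\cap B)^++HL^+$. Thus $A$ and the Hopf subalgebra generated by $L$ and $A\cap B$ define the same left ideal.
\end{proof}

\begin{prop}
\label{prop_descent}
If $c$ has a realization $H$ generated by grouplike and skew-primitive elements, then $\Hred$ is a character Hopf algebra.
\end{prop}
\begin{proof}
By Lemma \ref{lem_reduced} we may assume that $H$ is reduced, and hence a character Hopf algebra. Let $A$ be generated by $G$ and $C$. As a coalgebra, $A$ is the direct sum of the translates $\Hred h$, where $h$ runs over $G/G(\Hred)$. So it suffices to prove that $A$ is generated by $A\cap H_1$.

\emph{Step 1: reduction to a transparent subalgebra.} Let $L$ be generated by $G$ and the skew-primitive elements that are not transparent. Let $B$ be generated by $G$ and the transparent ones. By Lemma \ref{lem_YD}, $L\subset A$. By Lemma \ref{lem_gr}(2), the nontrivial skew-primitive elements of $A$ have degrees in $\Lambda$, and those of $B$ have degrees in $\Lambda^\perp$. If $x$ and $y$ are nontrivial generators of $B$ and $L$ respectively, then $[x,y]$ is skew-primitive of a degree that is not transparent, so it lies in $L$. Hence $H=BL$, and $A$ is generated by $L$ and $Z=A\cap B$. We will show that $Z$ is generated by $Z\cap H_1$.

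The diagram of $Z$ embeds into the tensor coalgebra on its primitive elements. Hence every weight of $Z$ is the weight of an element of $\Lambda\cap\Lambda^\perp$.

\emph{Step 2: transparent elements that act through the coaction.} A functional $\xi\in H^*$ acts on $T(M)$ by $v\mapsto\xi(v_{(-1)})v_{(0)}$. Denote the lexicographically ordered basis of $M^{\otimes r}$ by $(m_I)$, with coefficients $t_{IJ}$ and characters $\lambda_I$. Equation \eqref{eq_YD} holds for this module too.

Let $\alpha=(g,\chi)\in\Lambda^\perp$. Choose a left $kG$-linear retraction $p:H\to kG$ that vanishes on the nontrivial weight spaces. Let $\phi_\alpha$ be the semisimple part of $\chi^{-1}p$ in $H^*$, which is an inverse limit of algebras of triangular matrices. The maps $a\mapsto hah'$ with $h,h'\in G$ are coalgebra automorphisms, so $\phi_\alpha$ inherits the property
\[ \phi_\alpha(hah')=\chi(hh')^{-1}\phi_\alpha(a),\qquad\phi_\alpha(1)=1. \]
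The matrix $(\phi_\alpha(t_{IJ}))$ is semisimple and preserves the eigenspaces of $G$. On each of them it is triangular with constant diagonal $\lambda_I(g)$, by \eqref{eq_transparent}. Thus $\phi_\alpha$ acts on $T(M)$ as $g$ does.

Now let $x$ be skew-primitive of degree $\alpha\in\Lambda^\perp\setminus\Lambda^{\perp\perp}$. Choose $\alpha'=(g',\chi')\in\Lambda^\perp$ with $\kappa=\chi(g')-\chi'(g)^{-1}\neq0$. Apply $\phi_{\alpha'}$ to \eqref{eq_YD}. Since $X_{IJ}\neq0$ implies $\lambda_J=\chi\lambda_I$, the right side becomes $\kappa\lambda_I(g')X_{IJ}$. Therefore the functional
\[ \xi_x=\kappa^{-1}\,\phi_{\alpha'}^{-1}\star\bigl(\phi_{\alpha'}(x\,\cdot\,)-\phi_\alpha\star\phi_{\alpha'}(\,\cdot\,x)\bigr) \]
acts on $T(M)$ as $x$ does. It satisfies $\xi_x(1)=0$ and $\xi_x(hah')=\chi(h)^{-1}\xi_x(a)$. In particular it vanishes on $kG$ and on all weights other than $\chi^{-1}$. If $\chi^{-1}$ were a weight of $Z$, then $\alpha^{-1}\in\Lambda$, because transparent degrees are determined by their weights. This contradicts $\alpha\notin\Lambda^{\perp\perp}$. So $\xi_x(Z)=0$.

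\emph{Step 3: the relations of $B$.} Write the infinitesimal braiding of $B$ as $V=V_0\oplus V_1$, where $V_0$ is the sum of the components with degrees in $\Lambda^{\perp\perp}$ and $V_1$ is the sum of the others. Lift a homogeneous basis to skew-primitive elements of $B$. We claim that the lifts from $V_1$ satisfy the relations of $\NB(V_1)$.

These relations form a graded coideal. So a homogeneous relation of least length that fails gives a nonzero skew-primitive element $y$, of some degree $\alpha=(g,\chi)\in\Lambda^\perp$. By Step 2, $y$ acts on $T(M)$ as a functional $\eta$ which is a linear combination of products of at least two of the $\xi_x$. Hence $\eta(H_1)=\eta(Z)=0$. As $y$ is skew-primitive,
\[ \eta(aa')=\eta(a)\varepsilon(a')+\phi_\alpha(a)\eta(a') \]
holds for all monomials $a,a'$ in the $t_{ij}$. Since $\eta(hah')=\chi(h)^{-1}\eta(a)$, it remains true when $a,a'$ are replaced by $ha,a'h'$, so it holds on $A$. But $\eta$ vanishes on a set of generators of $A$, by Step 1. Thus $\eta(A)=0$ and $yM=0$, contrary to Lemma \ref{lem_reduced}. This proves the claim.

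Since $b=1$ between the degrees of $V_0$ and those of $V$, the algebra $\NB(V)$ is the braided tensor product of $\NB(V_1)$ and the quantum linear space $\NB(V_0)$. Its remaining relations are the brackets $[x,x']$ with $x\in V_0$ and, in characteristic $p>0$, the powers $x^p$ of basis elements of $V_0$ with $q(\deg x)=1$. In $B$ these expressions are skew-primitive. Filtering $B$ by the powers of $B_1$, we conclude that $\gr B=\NB(V)\#kG$.

For the induced filtration, $\gr Z=R\#kG$ with a graded braided Hopf subalgebra $R\subset\NB(V)$. Let $V'=R\cap V$. A homogeneous projection $V\to V'$ induces a map $\NB(V)\to\NB(V')$ which is injective on the primitive elements of $R$, hence on $R$. As $R\supset\NB(V')$, we get $R=\NB(V')$. So $Z$ is generated by $Z\cap H_1$.
\end{proof}

\section{Which degrees can a primitive element have?}
\label{sect_bound}

In this section $k$ has characteristic zero. We begin with a degeneration that separates the transparent generators from the others.

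\begin{lem}
\label{lem_deg}
Let $H$ be a realization generated by $G$ and skew-primitive elements $x_1,\ldots,x_r$ with degrees in $\Lambda$, linearly independent modulo $kG$. Assume that $[x_s,x_u]\in kG+\sum_vkx_v$ whenever $x_s$ is transparent. Choose $\omega_1,\ldots,\omega_r\in[1,2)$ linearly independent over $\mathbb Q$, and filter $H$ by giving $x_s$ the \emph{height} $\omega_s$ and $G$ height $0$.

Then $\gr H=R\#kG$, where $R$ is $\N^r$-graded and generated by nonzero primitive elements $\bar x_s$. Let $R'$ be generated by those $\bar x_s$ that are not transparent.
\begin{enumerate}
\item The ordered monomials in the transparent $\bar x_s$, with exponent at most one when $q(\deg x_s)=-1$, are nonzero.
\item Every primitive element of $R$ of length at least two lies in $R'$.
\item $\gr M$ is a graded Yetter--Drinfeld module over $R'\#kG$.
\end{enumerate}
\end{lem}
\begin{proof}
The height determines the multidegree. The elements $x_sh$, $h\in G$, are linearly independent modulo $kG$, and products of two generators have height at least $2$. Hence $\bar x_s\neq0$.

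Let $x_s$ be transparent, so that $q=q(\deg x_s)=\pm1$. By assumption $[\bar x_s,R]=0$. In particular $\bar x_s^2=0$ if $q=-1$. Every element of $R$ of a given multidegree has the form $\bar x_s^ay$, where $y$ does not involve $\bar x_s$. The component of its coproduct in $\bar x_s\otimes R$ is $(1+q+\cdots+q^{a-1})\,\bar x_s\otimes\bar x_s^{a-1}y$. This proves (2), and (1) follows by induction. For (3), restrict the action to $R'\#kG$ and compose the coaction with the projection onto $R'\#kG$ given by the multigrading.
\end{proof}

Fix an abelian group $\Xi$, and write $\Theta=\R\times\Gamma\times\Xi$ additively. The real component of $\theta\in\Theta$ is denoted by $|\theta|$, and $q(\theta)$ refers to its component in $\Gamma$.

\begin{defn}
A \emph{graded pair} $(R,N)$ consists of a $\Theta$-graded Hopf algebra $R$ in ${}^G_G\mathcal{YD}$ and a finite-dimensional $\Theta$-graded Yetter--Drinfeld module $N$ over $R\#kG$. The $\Gamma$-degrees describe the actions and coactions of $kG$, and the maps $R\otimes N\to N$ and $N\to R\otimes N$ are homogeneous. We require that $R$ is generated by finitely many homogeneous primitive elements of positive real degree which are not transparent with respect to $N$. The set of differences of degrees of $N$ is denoted by $\Phi$.
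\end{defn}

We apply the notation of Section \ref{sect_sym} to a homogeneous basis of $N$ ordered by decreasing real degree. The $x_{ij}$ then lie in $R$ and have degrees in $\Phi$. By Lemma \ref{lem_YD} their span contains the generators of $R$.

Let $\NB=\NB(W)$ be of diagonal type, with its usual grading by $\Z^r=\bigoplus_s\Z\epsilon_s$. We need three known facts.
\begin{itemize}
\item[(N1)] \cite{Kh} The words that are not leading words of relations are the monotone products of certain Lyndon words $u$, with exponents less than $N_u$. Here $N_u$ is infinite or equals the order of $q(\deg u)$. The multidegrees of these $u$ are the \emph{roots}. A minimal leading word is a power $u^{N_u}$ or a product of two of the $u$. So $\NB$ has defining relations in degrees $\gamma+\gamma'$ and $m\gamma$, where $\gamma,\gamma'$ are roots and $m$ is the order of $q(\gamma)$.
\item[(N2)] \cite{He} If only finitely many $\epsilon_u+m\epsilon_s$ with $u\neq s$ are roots, the reflection of $\NB$ at $s$ exists. It changes the set of roots and their negatives by an automorphism of $\Z^r$. If all iterated reflections exist and there are finitely many real roots, then all roots are real \cite[Lemma 2.11, Proposition 2.12]{CH}. Real roots are indivisible in $\Z^r$.
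\item[(N3)] \cite[Section 6.3]{HS} If $J\subset\NB$ is a graded right ideal and coideal, there is a graded subalgebra $K$ with $J=K^+\NB$ and $\NB\cong K\otimes\NB/J$ as graded left $K$-modules.
\end{itemize}

\begin{lem}
\label{lem_roots}
Let $(R,N)$ be a graded pair with generators $x_1,\ldots,x_r$ spanning $W$. Assume that the pair is also $\Z^r$-graded, with $x_s$ of multidegree $\epsilon_s$. Then the $\Theta$-degree of every root of $\NB(W)$ lies in $\Phi$.
\end{lem}
\begin{proof}
The Yetter--Drinfeld condition for $t_{il}$ and $m_j$ gives
\[ \lambda_j(g_i)\,t_{jp}t_{il}-\lambda_p(g_l)\,t_{il}t_{jp}\ \in\ \sum_{a>i}Ct_{al}+\sum_{a<l}t_{ia}C. \]
Assign to a monomial in the $t_{ij}$ the sum of the numbers $3^{i-j}$ over its factors. If $l-i\leq p-j$, this sum is larger for the monomials on the right than for those on the left. By descending induction among the monomials of a fixed length, the factors can be put in any prescribed order. Hence the ordered monomials in the $x_{ij}$ span $R$, and so $\NB=\NB(W)$, for every total order on the $x_{ij}$.

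Let $\gamma$ be an indivisible root, and choose an additive map $f:\Z^r\to\R$ with kernel $\Z\gamma$. A subscript $>0$ will denote the sum of the components on which $f$ is positive. The right ideal $J=\NB_{>0}\NB$ is a coideal. Let $K$ be as in (N3). Since $(\NB/J)_{>0}=0$, we have $\NB_{>0}\subset K_{>0}\NB$, so $K^+\NB=K_{>0}\NB$. By freeness $K^+=K_{>0}K$, and by induction on the length $K^+=K_{>0}$.

Compare the coefficients of $t^\gamma$ in the logarithms of the Hilbert series. For $K$ the coefficient is zero. For $\NB/J$ it is $\dim(\NB/J)_\gamma$, since $f\leq0$ on $\NB/J$ and $\gamma$ is indivisible. For $\NB$ it is the multiplicity of the root $\gamma$, by (N1). Hence $(\NB/J)_\gamma\neq0$. Order the $x_{ij}$ so that those with $f>0$ come first. An ordered monomial of multidegree $\gamma$ outside $J$ has all its factors in the kernel of $f$, so it is a single $x_{ij}$.

Thus every indivisible root is the multidegree of some $x_{ij}$. In particular there are only finitely many indivisible roots. This property is preserved by reflections, so by (N2) all roots are indivisible.
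\end{proof}

\begin{prop}
\label{prop_prim}
Let $(R,N)$ be a graded pair and $y\in R$ a nonzero primitive element of degree $\theta$. Then $\theta\in\Phi+\Phi$, or $\theta=m\gamma$ where $\gamma\in\Phi$ and $m$ is the order of $q(\gamma)$.
\end{prop}
\begin{proof}
Assume $\theta\notin\Phi+\Phi$. A subscript $<$ will denote the part of real degree less than $|\theta|$. Consider all graded pairs whose module has the same degrees as $N$ and which have a nonzero primitive element of degree $\theta$. We may assume that $\nu(R)=\dim((R^+)^2)_<$ is minimal among them.

Let $P$ be spanned by the homogeneous primitive elements that lie in $R_<$ or have degree in $\Phi+\Phi$. It is finite-dimensional, generates $R$, and does not contain $y$. Let $x,x'\in P$ be homogeneous, with $x$ transparent. Then $[x,x']$ is primitive. If it is nonzero, both $x$ and $x'$ act nontrivially on $N$ by Lemma \ref{lem_YD}, so its degree lies in $\Phi+\Phi$. Thus $[x,x']\in P$.

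Apply Lemma \ref{lem_deg} to a homogeneous basis of $P$, keeping the $\Theta$-grading. We obtain a graded pair $(R',\gr N)$ with a multigrading, and the symbol of $y$ is a primitive element of $R'$ of length at least two. Moreover
\[ \nu(R')\leq\dim R^+_<-\dim P_<=\nu(R)-\dim(P\cap(R^+)^2)_<. \]
It follows that a minimal pair has no nonzero primitive element in $((R^+)^2)_<$, and that $(R',\gr N)$ is again minimal.

Let $W$ be the span of the generators of $R'$. Elements of least real degree in the kernel of $R'\to\NB(W)$ are primitive. So this kernel is zero in real degrees less than $|\theta|$, while it contains the symbol of $y$. Hence every homogeneous set of defining relations of $\NB(W)$ has an element of degree $\theta$. Now use (N1) and Lemma \ref{lem_roots}.
\end{proof}

We return to the braiding $c$.

\begin{defn}
Put $q_{ij}=\beta_{ii}\beta_{jj}/(\beta_{ij}\beta_{ji})$. Let $\ell=\ell(c)$ be the largest integer $m\leq4^n$ such that some $q_{ij}$ is a root of unity of order $m$.
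\end{defn}

Note that $q_{ij}=q(d_i/d_j)$, and that $\ell\geq1$ because $q_{ii}=1$. Let $Q\subset\Z^n$ be generated by the vectors $e_i+e_j-e_a-e_l$ for which $m_a\otimes m_l$ occurs in $c(m_i\otimes m_j)$, and take $\Xi=\Z^n/Q$. Then $M$ and $\Hred$ are $\Xi$-graded, with $m_i$ of degree $e_i$ and $t_{ij}$ of degree $e_i-e_j$. The $\Xi$-degree determines the weight through $e_i\mapsto\lambda_i$.

Choose $\Xi$-homogeneous skew-primitive elements $x_1,\ldots,x_r$ of $H=\Hred$ such that the $x_sh$, $h\in G$, form a basis of $H_1/H_0$. There are finitely many by Lemma \ref{lem_sym}. If $H$ is a character Hopf algebra, Lemma \ref{lem_deg} applies to them.

\begin{prop}
\label{prop_bound}
Assume that $H=\Hred$ is a character Hopf algebra, and let $\gr H=R\#kG$ be as in Lemma \ref{lem_deg}.
\begin{enumerate}
\item A nonzero homogeneous primitive element $y\in R$ whose $\Xi$-degree has the form $e_a-e_l$ has height at most $4\ell(n-1)$.
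\item $C\subset(H_1)^d$ for $d=4\ell(n-1)^2$, where $(H_1)^0$ means $kG$.
\end{enumerate}
\end{prop}
\begin{proof}
The case $n=1$ is trivial, so let $n\geq2$.

(1) We may assume that $y$ has length at least two, so $y\in R'$. On $\gr M$ the coaction does not raise the height, and the generators of $R'$ raise it by less than $2$. So whenever two consecutive heights of $\gr M$ differ by at least $2$, the part below the gap is a Yetter--Drinfeld submodule. Let $N$ be the direct sum of the resulting subquotients, each shifted to have least height $0$. With the height as real degree, $(R',N)$ is a graded pair and $|\gamma|\leq2(n-1)$ for all $\gamma\in\Phi$.

By Proposition \ref{prop_prim} it remains to show the following: if $q_{ij}$ has order $m$ and $m(e_i-e_j)\equiv e_a-e_l$ modulo $Q$, then $m\leq4^n$. We use a determinant argument familiar from additive number theory \cite{BLR}. The generators of $Q$ and the vectors $v=e_i-e_j$, $v'=e_a-e_l$ have Euclidean length less than $4$. By Hadamard's inequality all minors formed from them are at most $4^n$ in absolute value. Choose a basis of $\mathbb QQ$ among the generators. If $v\notin\mathbb QQ$, this basis together with $v$ has a nonzero maximal minor. Replacing $v$ by $v'$ multiplies it by $m$, so $m\leq4^n$. If $v\in\mathbb QQ$, Cramer's rule gives $\mu v\in Q$ with $1\leq\mu\leq4^n$. Then $(\lambda_i/\lambda_j)^\mu=1$, so $m$ divides $\mu$.

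(2) Let $\Delta_p:\gr H\to(\gr H/kG)^{\otimes p}$ be induced by the iterated coproduct. Since $(t_{ij})$ is triangular, $\Delta_n(\gr C)=0$. Let $u\neq0$ be a homogeneous element of $\gr C$ of positive height, and take $p\leq n-1$ maximal with $\Delta_p(u)\neq0$. Then $\Delta_p(u)$ lies in the $p$th tensor power of $\gr C\cap P(R)G$, where $P(R)$ is the space of primitive elements. All $\Xi$-degrees of $\gr C$ have the form $e_a-e_l$. By (1), $u$ has height at most $4\ell(n-1)^2$. As all $\omega_s\geq1$, the claim follows.
\end{proof}

\section{Triangular braidings from character Hopf algebras}
\label{sect_main}

\begin{thm}
\label{thm_main}
Let $(M,c)$ be a right triangular braided vector space of dimension $n$ over an arbitrary field. The following are equivalent:
\begin{enumerate}
\item All $\hat T_{ij}$ lie in the algebra generated by $\cS(c)$.
\item $\Hred$ is generated by grouplike and skew-primitive elements.
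\item The braiding $c$ is induced by a Yetter--Drinfeld module structure over a character Hopf algebra whose grouplike elements act diagonally on $M$.
\end{enumerate}
In characteristic zero they are also equivalent to the following condition, where $D=16\,\ell(c)^2n^4$.
\begin{enumerate}
\setcounter{enumi}{3}
\item Each $\hat T_{ij}$ is a linear combination of products of $D$ elements of $\cS(c)$.
\end{enumerate}
It suffices to check (4) on the direct sum of the $M^{\otimes r}$ with $r\leq n^2+(\dim\cS(c))^D$.
\end{thm}
\begin{proof}
Let $U\subset\End T(M)$ be generated by $\Hred$ and all $\hat K^{\pm1}$ and $\hat X$. We first show that $U$ is a realization. Regard $(T_{ij})$, the matrices $\left(\begin{smallmatrix}K&X\\0&1\end{smallmatrix}\right)$, and the $1\times1$ matrices $T_{ii}^{-1}$ and $K^{-1}$ as linear maps from triangular comatrix coalgebras to $\End M$. The tensor algebra on the direct sum of these coalgebras is a pointed bialgebra acting on $M$, and $U$ is its quotient by the annihilator of $T(M)$. So $U$ is a pointed bialgebra. Its grouplike elements form a group of diagonal operators, so it is a Hopf algebra.

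The map $c$ is $U$-linear, by the braid equation and the definition of skew-symmetries. Hence so are the braidings $M\otimes M^{\otimes r}\to M^{\otimes r}\otimes M$, which are given by $m_i\otimes v\mapsto\sum_j\hat T_{ij}v\otimes m_j$. As $U$ acts faithfully on $T(M)$, this is the Yetter--Drinfeld condition for $\delta(m_i)=\sum_j\hat T_{ij}\otimes m_j$. Thus $U$ is a reduced realization.

If (1) holds, $U$ is a character Hopf algebra by Lemma \ref{lem_reduced}, which gives (3). By Proposition \ref{prop_descent}, (3) implies (2).

Assume (2). Let $H=\Hred$, $F_0=kG$ and $F_e=(H_1)^e$, and choose $d$ with $C\subset F_d$. Let $S_0$ be spanned by $1$, the nontrivial skew-primitive elements of all degrees $(g,\chi)$, and the corresponding $g$. Put $B_m=\sum_jS_0^mg_j$. By Lemma \ref{lem_sym}, $B_m\subset\cS(c)^{m+1}$. The space $C+B_m$ is a subcoalgebra whose grouplike elements lie in $B_m$.

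Let $a\in(C+B_m)\cap F_e$. Its class in $F_e/F_{e-1}$ is a sum of nonzero terms $a_hh$ with distinct $h\in G$, where $a_h$ is the class of a combination of words of length $e$ in the skew-primitive elements. The image of $\Delta(a)$ in $F_e/F_{e-1}\otimes H$ is $\sum a_hh\otimes h$. So each $h$ lies in $C+B_m$, and hence in $B_m$. Therefore $a\in B_{m+e}+F_{e-1}$. Applying this for $e=d,d-1,\ldots,0$ gives
\[ C\subset B_{d(d+1)/2}\subset\cS(c)^{d^2+1}. \]
This proves (1). In characteristic zero we may take $d=4\ell(n-1)^2$ by Proposition \ref{prop_bound}, which gives (4). Clearly (4) implies (1).

Finally, $E=C+\cS(c)^D$ is a subcoalgebra of $U$, and $E^*$ is generated as an algebra by the matrix coefficients of the module $M$. So it is spanned by products of at most $\dim E$ of them. Hence $E$ acts faithfully on the sum of the $M^{\otimes r}$ with $r\leq\dim E$.
\end{proof}

\begin{cor}
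For each $n$ there is a finite Boolean combination of polynomial equations with integer coefficients in the structure constants of $c$ with the following property. Over any field of characteristic zero, it holds for a right triangular braiding of dimension $n$ if and only if $\Hred$ is generated by grouplike and skew-primitive elements.
\end{cor}
\begin{proof}
Since $\ell\leq4^n$, we may use $D=16^{n+1}n^4$ in (4). Computing $\cS(c)$ and testing (4) are then Gaussian eliminations of size bounded in terms of $n$.
\end{proof}

\section{Quadratic equations away from small roots of unity}
\label{sect_quadratic}

In this section $k$ has characteristic zero and $H=\Hred$. Write
\[ i\sim j\quad\text{if}\quad\beta_{ia}\beta_{ai}=\beta_{ja}\beta_{aj}\ \text{ for all } a. \]
Equivalently, $d_i/d_j$ is transparent. Let $\cE$ be the unital algebra generated by the matrices $(\varphi(T_{ij}v))_{i,j}$ with $v\in M$ and $\varphi\in M^*$. Since $H$ acts faithfully on $T(M)$, it consists of all matrices $(\xi(t_{ij}))$ with $\xi\in H^*$. Thus $\cE\cong C^*$.

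\begin{defn}
The basis $m_1,\ldots,m_n$ is \emph{normal} if $\cE$ contains the diagonal part of each of its elements.
\end{defn}

\begin{lem}
\label{lem_normal}
\begin{enumerate}
\item The basis can be made normal by a unitriangular change that preserves right triangularity and the $\beta_{ij}$. It is already normal if equality of the $i$th and $j$th columns of $(\beta_{ij})$ always implies equality of the $i$th and $j$th rows.
\item If the basis is normal and $t_{ij}\neq0$, there are indices $i=i_0,\ldots,i_p=j$ such that each $d_{i_{s-1}}/d_{i_s}$ is the degree of a nontrivial skew-primitive element of $H$.
\end{enumerate}
\end{lem}
\begin{proof}
The diagonal parts are spanned by the idempotents $p_g=\diag(\delta_{g,g_i})_i$. The algebra $\cE$ is graded by weights, where the entry $(i,j)$ has weight $\lambda_i/\lambda_j$.

(1) Lift the $p_g$ to orthogonal idempotents $\tilde p_g\in\cE$ of trivial weight. The matrix $\sum_gp_g\tilde p_g$ is unitriangular, commutes with $G$, and conjugates $\tilde p_g$ to $p_g$. The condition on $(\beta_{ij})$ says that $\lambda_i=\lambda_j$ implies $g_i=g_j$. In that case $\tilde p_g$ has constant diagonal on each eigenspace of $G$, so $\tilde p_g=p_g$.

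(2) The radical $\mathfrak r$ of $\cE$ consists of its strictly triangular elements. It is spanned by products of weight vectors in the spaces $p_g\mathfrak rp_h$ that do not lie in $\mathfrak r^2$. Such a vector, of weight $\chi$, is dual to a nontrivial $(g,h)$-primitive element of $C$ of weight $\chi$. Its nonzero entries $(a,l)$ satisfy $d_a/d_l=(gh^{-1},\chi)$.
\end{proof}

\begin{thm}
\label{thm_quadratic}
Let $(M,c)$ be right triangular with respect to a normal basis. Assume that no $q_{ij}$ is a root of unity of order $m$ with $2\leq m\leq4^n$. Put $Y_{ij}=T_{ij}T_{jj}^{-1}$. Then the conditions of Theorem \ref{thm_main} hold if and only if
\begin{equation}
\label{eq_quadratic}
\sum_{j\sim i}Y_{ij}\otimes Y_{jl}=\sum_{j\sim i}\frac{\beta_{ij}\beta_{jl}}{\beta_{il}\beta_{jj}}\;Y_{jl}\otimes Y_{ij}\qquad\text{for all } i\sim l.
\end{equation}
\end{thm}
\begin{proof}
Filter $M$ as in Lemma \ref{lem_gr}, using the coradical filtration. By normality this filtration is compatible with the decomposition of $M$ according to the values $d_i$. In Steps 1--3 we use a basis adapted to both, and we denote the filtration degree of $m_i$ by $h_i$. This does not change the span of the $t_{ij}$ with given $d_i$ and $d_j$. Let $\Pi$ be the set of degrees of nontrivial skew-primitive elements that are not transparent. By Lemma \ref{lem_sym} each $\alpha\in\Pi$ has the form $d_i/d_j$.

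\emph{Step 1: strings.} Let $x$ be nontrivial skew-primitive of degree $\alpha\in\Pi$, and put $q=q(\alpha)$. Let $\mathsf X$ be the action of its symbol $\bar x$ on $\gr M$. Choose a functional $\xi$ on $\gr H=R\#kG$ with $\xi(\bar x)=1$ which is invariant under right multiplication by $G$ and vanishes on $R$ outside the component of degree $(1,\alpha)$. Let $\mathsf Y$ be its action on $\gr M$. Applying $\xi$ to \eqref{eq_YD} in $\gr H$ gives
\[ (\mathsf{YX}-q\mathsf{XY})\,m_i=(1-b(\alpha,d_i))\,m_i. \]
A graded composition factor of $\gr M$ under $\mathsf X$ and $\mathsf Y$ has a basis $v,\mathsf Xv,\ldots,\mathsf X^{s-1}v$ with $\mathsf Yv=0$, $\mathsf X^sv=0$ and $s\leq n$. With $\lambda=b(\alpha,\deg v)$, induction gives
\[ \mathsf{YX}^av=(1+q+\cdots+q^{a-1})(1-q^{a-1}\lambda)\,\mathsf X^{a-1}v. \]
For $a=s$ the first factor is nonzero by hypothesis, so $\lambda=q^{1-s}$. If $q=1$, then $\alpha$ would be transparent. Hence the order of $q$ exceeds $4^n$, and there are unique integers $w_\alpha(d_i)$ with
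\[ b(\alpha,d_i)=q^{w_\alpha(d_i)},\qquad |w_\alpha(d_i)|\leq n-1. \]
The operator $\mathsf X$ raises $w_\alpha$ by $2$. For $a\geq0$, $\mathsf X^a$ maps the part with $w_\alpha=-a$ bijectively onto the part with $w_\alpha=a$, since it does so on each composition factor. Thus $\gr M$ is a direct sum of $\mathsf X$-strings that are symmetric about $w_\alpha=0$. It follows that
\begin{equation}
\label{eq_strings}
\operatorname{span}\{m_i\mid w_\alpha(d_i)\geq u\}=\sum_{a,a'\geq0,\ a-a'\geq u}\operatorname{im}\mathsf X^a\cap\ker\mathsf X^{a'+1}.
\end{equation}

\emph{Step 2: positivity.} Put $w=(w_\alpha)_{\alpha\in\Pi}$. Since $4n\leq4^n$, the vector $w(d_i)-w(d_j)$ depends only on $d_i/d_j$. It is zero if $i\sim j$. For $d_i/d_j=\alpha\in\Pi$ call it $v_\alpha$, and put $\tilde v_\alpha=(v_\alpha,1)\in\R^\Pi\oplus\R$.

By Step 1 the reflections $u\mapsto u-u_\alpha\tilde v_\alpha$ permute the finite set of vectors $(w(d_i),h_i)$. So the span of this set has an invariant scalar product, and $u_\alpha$ has the sign of $(u,\tilde v_\alpha)$. Suppose $u=\sum n_\alpha\tilde v_\alpha$ with all $n_\alpha\geq0$ and all $u_\alpha\leq0$. Then $(u,u)\leq0$, so $u=0$, and the last coordinate gives $\sum n_\alpha=0$. We have shown:
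\begin{equation}
\label{eq_positive}
\text{if the $n_\alpha\geq0$ are not all zero, then $\textstyle\sum n_\alpha v_\alpha$ has a positive coordinate.}
\end{equation}
If $t_{ij}\neq0$, Lemma \ref{lem_normal}(2) gives $w(d_i)-w(d_j)=\sum n_\alpha v_\alpha$ with $n_\alpha\geq0$, and $i\sim j$ if all $n_\alpha$ vanish. By \eqref{eq_positive}, if $i\sim l$ and both $t_{ij}$ and $t_{jl}$ are nonzero, then $j\sim i$. So the $t_{ij}$ with $i\sim j$ span a subcoalgebra $C^0$.

\emph{Step 3: $H$ is generated by $H_1$ and $C^0$.} The argument is modelled on the uniqueness of the quasi-$R$-matrix \cite[Chapter 4]{Lu}. Let $H'$ be generated by $H_1$ and $C^0$, and suppose $H'\neq H$. Let $p\geq1$ be the least value of $h_i-h_j$ with $t_{ij}\notin H'$. Define a nonzero map $\tau:\gr M\to H/H'\otimes\gr M$ by
\[ \tau(m_i)=\sum_{h_i-h_j=p}(t_{ij}+H')\otimes m_j. \]
Let $x$ be as in Step 1, of degree $\alpha=(g,\chi)$. Reducing \eqref{eq_YD} modulo $H'$ for $h_i-h_j=p-1$ gives $\tau\mathsf X=(g\otimes\mathsf X)\tau$. So $\tau$ respects the spaces \eqref{eq_strings}. For a nonzero entry $(i,j)$ of $\tau$ we obtain $w_\alpha(d_i)\leq w_\alpha(d_j)$ for all $\alpha\in\Pi$. By Step 2, $i\sim j$. Then $t_{ij}\in C^0\subset H'$, a contradiction.

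\emph{Step 4: the meaning of \eqref{eq_quadratic}.} We return to the given basis. Let $\mathfrak p$ be spanned by the skew-primitive elements with degree in $\Lambda_0=\Lambda\cap\Lambda^\perp$. These degrees are determined by their weights, so $\mathfrak p\cap kG=0$ and $\mathfrak p$ acts faithfully on $M$. Let $Z$ be generated by $\mathfrak p$ and the $x_{ij}$ with $i\sim j$. By Step 2, $Z$ is a connected Hopf algebra in the category of $\Lambda_0$-graded Yetter--Drinfeld modules over $G$, with
\[ \Delta_Z(x_{il})=\sum_{j\sim i}x_{ij}\otimes x_{jl}. \]
The braiding $\sigma$ of this category is symmetric. The space of primitive elements of $Z$ is $\mathfrak p$. The map $Z\#kG\to H$ is injective, since it is so on the first term of the coradical filtration.

Put $\rho=\Delta_Z-\sigma\Delta_Z$. Equation \eqref{eq_quadratic} says that $\rho(x_{il})$ annihilates $M\otimes M$. Suppose $\rho(x_{aj})=0$ whenever $a\sim j$ and $j-a<l-i$. Then the twice iterated reduced coproduct of $x_{il}$ is a symmetric tensor, and coassociativity gives $\rho(x_{il})\in\mathfrak p\otimes\mathfrak p$. By induction, \eqref{eq_quadratic} holds if and only if $Z$ is cocommutative. By the Milnor--Moore theorem for symmetric braidings \cite{Kh2}, this holds if and only if $Z$ equals the subalgebra $U$ generated by $\mathfrak p$. In view of Step 3, \eqref{eq_quadratic} implies that $H$ is generated by $H_1$.

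\emph{Step 5: the converse.} Let $H$ be generated by $H_1$, and filter it as in Proposition \ref{prop_bound}. Since $\mathfrak p$ is closed under brackets, the monomials of Lemma \ref{lem_deg}(1) lift to a basis of $U$. So $\gr(UG)$ is the sum of the components whose multidegrees involve only transparent generators.

Suppose $x_{il}\notin U$ with $i\sim l$ and $l-i$ minimal. Then $x_{il}\notin UG$ by Step 4. Choose $z\in x_{il}+UG$ of $\Xi$-degree $e_i-e_l$ and of least height. The multidegree of its symbol $\bar z$ involves a generator that is not transparent. On the other hand,
\[ \Delta(z)-z\otimes1-g_ig_l^{-1}\otimes z\in UG\otimes UG. \]
Hence $\bar z$ is primitive, of the transparent degree $d_i/d_l$, and it has length at least two. By Lemma \ref{lem_deg}(2) and Proposition \ref{prop_bound}(1) with $\ell=1$,
\[ d_i/d_l=\prod_{\alpha\in\Pi}\alpha^{n_\alpha},\qquad n_\alpha\geq0,\quad 0<\sum n_\alpha\leq4(n-1). \]
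By \eqref{eq_positive}, $\sum n_\alpha v_\alpha$ has a positive coordinate $u$ at some $\gamma\in\Pi$, and $u\leq8(n-1)^2\leq4^n$. Then $b(\gamma,d_i/d_l)=q(\gamma)^u\neq1$, which contradicts transparency. So $Z=U$, and \eqref{eq_quadratic} holds.
\end{proof}

\begin{cor}
Assume that no $q_{ij}$ is a root of unity of order between $2$ and $4^n$, and that no three rows of the matrix $(\beta_{ij}\beta_{ji})$ are equal. Then $\Hred$ is a character Hopf algebra.
\end{cor}
\begin{proof}
Pass to a normal basis. Only the terms $j=i$ and $j=l$ occur in \eqref{eq_quadratic}, and they give the same sum on both sides.
\end{proof}

\section{Examples}
\label{sect_examples}

Let $k=\mathbb C$. The first example applies Theorem \ref{thm_quadratic}. The other two show that its hypothesis on roots of unity cannot be dropped.

\begin{exmp}
Let $\mathfrak n$ be a finite-dimensional nilpotent Lie algebra and $M=\mathfrak n\oplus ke$ with $e$ central. Then $c(u\otimes v)=v\otimes u+e\otimes[u,v]$ is a braiding; see \cite{Le}. It is right triangular with all $\beta_{ij}=1$ for a basis adapted to the lower central series. Equation \eqref{eq_quadratic} says that $[[m,u],v]=[[m,v],u]$ for all $m,u,v$. So the conditions of Theorem \ref{thm_main} hold if and only if $\mathfrak n$ has nilpotency class at most two.
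\end{exmp}

\begin{exmp}
\label{ex_divided}
Let $q$ have odd order $m\geq3$, and let $R$ be Lusztig's algebra of $q$-divided powers $x^{(a)}$ \cite{Lu}. Put $H=R\#k\langle g\rangle$, where $g$ has order $m$, $gx^{(a)}g^{-1}=q^ax^{(a)}$, and $x=x^{(1)}$ is $(g,1)$-primitive. Then $R$ is a Yetter--Drinfeld module under the comultiplication and the adjoint action
\[ x^{(s)}\cdot x^{(a)}=\prod_{u=0}^{s-1}(1-q^{a+u})\;x^{(s)}x^{(a)}. \]
The product vanishes for $a\leq m<a+s$, so $x^{(m)},\ldots,x,1$ span a submodule $M$ of dimension $n=m+1$. As $x\cdot x\neq0$, this realization is reduced. It is generated by $C$, so $\Hred=H$. Since $x^m=0$, the grouplike and skew-primitive elements do not generate $x^{(m)}$.

The diagonal coefficient for $x^{(a)}\otimes x^{(s)}$ is $q^{as}$. So the basis is normal, each class of $\sim$ has at most two elements, and \eqref{eq_quadratic} holds. Nevertheless the conditions of Theorem \ref{thm_main} fail. For $m=3$ this happens in dimension four.
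\end{exmp}

\begin{exmp}
\label{ex_notclosed}
We rescale the central Hopf subalgebra of a quantum Borel algebra of De Concini--Kac type; compare \cite{DP}. Let $G=\langle g_1,g_2\rangle\cong(\Z/2)^2$. For $s\in k$ let $R_s$ be generated by $u,v$ and central elements $x,y,z$, with relations
\[ u^2=sx,\qquad v^2=sy,\qquad(uv-vu)^2=s^2z. \]
The element $w=uv+vu$ is central and $w^2=s^2(z+4xy)$. So $R_s$ is a Clifford algebra over $k[x,y,z,w]/(w^2-s^2(z+4xy))$. It is free over $k[x,y,z]$ with basis $u^iv^jw^l$, $i,j,l\in\{0,1\}$.

Let $g_1$ change the sign of $u$, let $g_2$ change the signs of $u$ and $v$, and let both fix the other generators. Then $A_s=R_s\#kG$ is a pointed Hopf algebra in which $u$ is $(g_1,1)$-primitive, $v$ is $(g_2,1)$-primitive, $x$ and $y$ are primitive, and
\[ \Delta(z)=z\otimes1+1\otimes z-4\,x\otimes y. \]
Indeed, $uv-vu$ anticommutes with $u$ and $v$ and has reduced braided coproduct $2u\otimes v$. Hence its square has reduced coproduct $-4u^2\otimes v^2$.

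The induced module $R_s=A_s\otimes_{kG}k$ is a Yetter--Drinfeld module with $\delta(h\cdot1)=h_{(1)}S(h_{(3)})\otimes h_{(2)}\cdot1$. As $k[x,y,z]$ is a central Hopf subalgebra, $(x,y,z)^2R_s$ is a submodule. For the same reason the left coideal spanned by $z,y,1$ is a Yetter--Drinfeld module with trivial action. Put
\[ M_s=R_s/(x,y,z)^2R_s\ \oplus\ \operatorname{span}\{z,y,1\}. \]
Give $u,v,x,y,z$ the degrees $1,1,2,2,4$, and order the monomial basis by decreasing degree. We obtain right triangular braidings $c_s$ of dimension $35$. Their structure constants are polynomials in $s$, and their diagonal coefficients are signs independent of $s$.

For $s\neq0$, $A_s$ is generated by $G$, $u$ and $v$, so $c_s$ satisfies the conditions of Theorem \ref{thm_main}. The Hopf algebra $A_0$ is the tensor product of $k[x,y,z]$ and the bosonization of the Nichols algebra of type $A_2$ at $-1$. Its infinitesimal braiding is spanned by $u,v,x,y$, and $A_0$ is reduced by Lemma \ref{lem_reduced}. Thus $H^{red}(c_0)$ is a Hopf subalgebra of $A_0$ containing $z$. Since $z$ is not in the subalgebra generated by $G,u,v,x,y$, the conditions fail for $c_0$.

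Every polynomial equation satisfied by all $c_s$ with $s\neq0$ is satisfied by $c_0$. So the braidings of Theorem \ref{thm_main} cannot be described by polynomial equations alone, even for fixed $(\beta_{ij})$.
\end{exmp}

\begin{rem}
Example \ref{ex_divided} shows that the number $4^n$ in Theorem \ref{thm_quadratic} cannot be replaced by a function of sublinear growth. We do not know whether a linear function suffices. We also have no degree bound for Theorem \ref{thm_main}(1) in positive characteristic.
\end{rem}

\end{document}
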